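\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\E}{\mathbf{E}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\Tcov}{T_{\mathrm{cov}}}
\newcommand{\taucov}{\tau_{\mathrm{cov}}}
\newcommand{\Thit}{T_{\mathrm{hit}}}
\newcommand{\Trel}{T_{\mathrm{rel}}}
\newcommand{\TU}{T_{\mathrm{mix}}^U}
\newcommand{\TV}{\mathrm{TV}}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\diam}{diam}

\title{A short proof of uniformity of the uncovered set\\
and of cutoff for lamplighter chains}
\author{Claude}
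\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mark the range of a random walk on a finite graph with independent fair bits,
and mark all other vertices with $0$. Miller and Peres proved that, under a
transience hypothesis and a connectivity hypothesis, this marking becomes
uniform at half the cover time, and that the lamplighter chain has a cutoff
there. We give a short proof of both results. Two applications of an elementary
supermartingale bound the probability of avoiding an arbitrary set in terms of
its capacity, and an induction on cardinality sums these bounds. No excursions
are used. The connectivity hypothesis is not needed, and the same proof applies
to the complete graph.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a connected graph on $N$ vertices and let $X$ be lazy random
walk on $G$, with transition matrix $P$ and stationary distribution $\pi$. Thus
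$P(x,x)=1/2$, and $P(x,y)=1/(2\deg x)$ for neighbors $x,y$. Write $\tau(S)$ for
the first time $t\ge0$ at which $X_t\in S$, and put
\[
 \taucov=\max_x\tau(x),\qquad \Tcov=\E_\pi\taucov,\qquad
 \Thit=\max_{x,y}\E_x\tau(y).
\]
The \emph{uncovered set} at time $t$ is $\CL_t=\{x:\tau(x)>t\}$. Its study on
the torus $\Z_n^d$ goes back to Brummelhuis and Hilhorst \cite{BH}. For $d=2$
and $t$ a fraction of $\Tcov$, Dembo, Peres, Rosen and Zeitouni \cite{DPRZ}
proved that it is strongly clustered.

To express how much more evenly $\CL_t$ is spread when $d\ge3$, Miller and Peres
\cite{MP} introduced the following test. The \emph{marking} associated with a
random set $\CL\subseteq V$ is the element of $\{0,1\}^V$ that vanishes on $\CL$
and is given by independent fair bits elsewhere. Let $\mu_t$ be the law of the
marking associated with $\CL_t$, and let $\nu$ be uniform on $\{0,1\}^V$. For
which $t$ is $\mu_t$ close to $\nu$?

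We consider a sequence $(G_n)$ and suppress the index $n$. \emph{Throughout,
$N\to\infty$ and the ratio of the maximal degree $\overline\Delta$ to the minimal
degree is at most a constant $\Delta_0$}, as in \cite{MP}. In particular
$1/(\Delta_0N)\le\pi(x)\le\Delta_0/N$. Let $\TU$ be the first $t$ for which
$|P^t(x,y)/\pi(y)-1|\le1/4$ for all $x,y$. Set $g=\sum_{t=0}^{\TU}P^t$ and
$g(x,A)=\sum_{y\in A}g(x,y)$, and let $d$ denote graph distance.

\begin{assumption}[Local transience]\label{ass:mp}
There is a function $\rho(r,s)$, independent of $n$, which for each fixed $s$ is
nonincreasing in $r$ and tends to $0$ as $r\to\infty$, such that
\[
 g(x,A)\le\rho(d(x,A),\diam A)\qquad\text{for all }x\in V,\ A\subseteq V.
\]
Moreover, $\TU\,\overline\Delta{}^{\,r}=o(N)$ for each fixed $r>0$.
\end{assumption}

This is Assumption 1.1 of \cite{MP} with its condition on the volume of balls
omitted. We will use it only through one consequence. Let $\Pi(x,y)=\pi(y)$ and,
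for $\lambda>0$, define the centered and the killed Green functions
\[
 Z=\sum_{t\ge0}(P^t-\Pi),\qquad
 K=K_\lambda=\sum_{t\ge0}\frac{P^t}{(1+\lambda)^{t+1}}=((1+\lambda)I-P)^{-1}.
\]
For a matrix $A$, write $\|A\|=\max_{x,y}|A(x,y)|$.

\begin{assumption}[Stability under killing]\label{ass:kill}
$\displaystyle\lim_{\lambda\downarrow0}\limsup_{n\to\infty}\|Z-K_\lambda\|=0$.
\end{assumption}

This is a variant of the strong uniform transience of Berestycki, Hermon and
Teyssier \cite{BHT}. Proposition \ref{prop:mp} shows that it follows from
Assumption \ref{ass:mp}. The main result is the following.

\begin{theorem}\label{thm:main}
Suppose that Assumption \ref{ass:mp}, or just Assumption \ref{ass:kill}, holds.
Fix $\alpha\ge0$ and let $t=\lfloor\alpha\Tcov\rfloor$. For any initial
distributions of the walks,
\[
 \lim_{n\to\infty}\|\mu_t-\nu\|_{\TV}=
 \begin{cases}1&\text{if }\alpha<1/2,\\ 0&\text{if }\alpha>1/2.\end{cases}
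\]
\end{theorem}

The \emph{lamplighter chain} has state space $\{0,1\}^V\times V$. Its second
coordinate moves as $X$, and at each step the bits at the old and new positions
are replaced by fair bits. Its stationary distribution is $\nu\times\pi$.
H\"aggstr\"om and Jonasson \cite{HJ} showed that on the complete graph it has a
cutoff at $\Tcov/2$. Peres and Revelle \cite{PR} placed its mixing time
asymptotically between $\Tcov/2$ and $\Tcov$ for transitive graphs with
$\Thit=o(\Tcov)$, and showed that $\Z_n^2$ attains the upper value.

\begin{theorem}\label{thm:lamp}
Under either assumption, for every $\varepsilon\in(0,1)$ the $\varepsilon$-total
variation mixing time of the lamplighter chain is $(\frac12+o(1))\Tcov$.
\end{theorem}

These statements contain Theorems 1.3 and 1.5 of \cite{MP}. Those theorems also
require a connectivity hypothesis: either a uniform Harnack inequality or a
quantitative decay of $g$ at large distances. Their proofs rest on concentration
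estimates for excursions across annuli, and treat the two alternatives
separately. They also yield two-sided correlation estimates
\cite[Theorem 1.6]{MP}, which we neither use nor reprove.

We know of no other proof of the general theorems. Dembo, Kumagai and Nakamura
\cite{DKN} apply them to fractals, and Dembo, Ding, Miller and Peres \cite{DDMP}
develop the excursion method further for thin tori. On $\Z_n^d$, $d\ge3$, finer
comparisons of $\CL_t$ with independent sets are available. Miller and Sousi
\cite{MS} obtained one for $\alpha$ near $1$, which Olesker-Taylor and Sousi
\cite{OS} simplified and improved. Pr\'evost, Rodriguez and Sousi \cite{PRS}
describe $\CL_t$ for all $\alpha>1/2$ by means of soft local times.

\subsection*{Outline}
Section \ref{sec:ex} verifies Assumption \ref{ass:kill}, and Section
\ref{sec:prelim} contains two elementary lemmas. The first of these is the
truncated second moment method of \cite{MP}. It reduces the upper bound to finding
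a likely event $\CA$ for which
\[
 \sum_{S\ne\varnothing}\p[S\subseteq\CL_t,\ \CA]^2\to0.
\]
Section \ref{sec:cover} gives the one estimate on $\Tcov$ that we need.

The new argument is in Section \ref{sec:avoid}. We take $\CA$ to be the event
that the occupation measure of the walk, smoothed by $K$, is nowhere much smaller
than its stationary mean. The probability that the killed walk hits a set $S$ is
a nonnegative combination of the columns of $K$. Hence the $N$ inequalities that
define $\CA$ control all $2^N$ sets at once, whatever their size or shape.
Section \ref{sec:tv} deduces both theorems. The only results we quote are the
classical cover time theorems of Matthews and Aldous, stated in Section
\ref{sec:cover}.

\section{Examples}\label{sec:ex}

The matrix $\lambda K$ is stochastic and preserves $\pi$. From $(I-P)Z=I-\Pi$ and
$(I-P)K=K(I-P)=I-\lambda K$ we obtain
\begin{align}
 (I-P)(Z-K)&=\lambda K-\Pi,\label{eq:poisson}\\
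 Z-K&=\lambda KZ-\Pi/\lambda.\label{eq:resolvent}
\end{align}

\subsection*{Locally transient graphs}
The next proposition covers every family treated in \cite{MP}, among them
$\Z_n^d$ for $d\ge3$ and the hypercube.

\begin{proposition}\label{prop:mp}
Assumption \ref{ass:mp} implies Assumption \ref{ass:kill}.
\end{proposition}

\begin{proof}
Let $u=\TU=o(N)$. Entrywise, $|P^u-\Pi|\le\Pi/4$. For $t\ge u$ and
$k=\lfloor t/u\rfloor$ we have $P^t-\Pi=P^{t-ku}(P^u-\Pi)^k$, so that
$|P^t-\Pi|\le4^{-k}\Pi$. Hence $\|Z-g\|=O(u/N)=o(1)$. For fixed $\lambda$,
\eqref{eq:resolvent} now gives
\[
 \|Z-K\|\le\|\lambda Kg\|+o(1).
\]
Fix an integer $r\ge1$ and let $B$ be the ball of radius $r$ about $y$. Then
$\pi(B)\le(\overline\Delta+1)^r\Delta_0/N=o(1)$. Splitting the series for $K$ at
time $u$, we get
\[
 K(x,B)\le g(x,B)+2\pi(B)/\lambda\le C_r+o(1),\qquad
 C_r=\max_{s\in\{0,\dots,2r\}}\rho(0,s).
\]
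Since $g(\cdot,y)$ is at most $\rho(0,0)$ on $B$ and at most $\rho(r,0)$ off $B$,
\[
 (\lambda Kg)(x,y)\le\lambda C_r\rho(0,0)+\rho(r,0)+o(1)
\]
uniformly in $x,y$. Let $n\to\infty$, then $\lambda\downarrow0$, then
$r\to\infty$.
\end{proof}

\subsection*{Expanders of any degree and complete graphs}
Let $\Trel$ be the inverse spectral gap of $P$. The operator $\lambda KZ$ on
$\ell^2(\pi)$ has operator norm at most $\lambda\Trel^2$, so its entries are at
most $\sqrt{\Delta_0}\,\lambda\Trel^2$ in absolute value. By
\eqref{eq:resolvent}, Assumption \ref{ass:kill} holds whenever $\Trel$ is
bounded. This includes the complete graph, and answers Question 4 of
\cite[Section 7]{MP}.

\section{Preliminary estimates}\label{sec:prelim}

The first lemma is a Fourier form of Lemma 3.1 and Proposition 3.2 of \cite{MP}.

\begin{lemma}\label{lem:fourier}
Let $\CL$ be a random subset of $V$, let $\mu$ be the law of the associated
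marking, and let $\CA$ be an event on the same probability space as $\CL$. Then
\[
 \|\mu-\nu\|_{\TV}\le\p[\CA^c]
 +\frac12\Bigl(\sum_{S\ne\varnothing}\p[S\subseteq\CL,\ \CA]^2\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
Construct the marking $F$ from bits independent of $(\CL,\one_\CA)$. Let
$\phi(\sigma)=2^N\p[F=\sigma,\ \CA]$ and
$\chi_S(\sigma)=\prod_{x\in S}(-1)^{\sigma(x)}$. Averaging over the bits gives
\[
 \int\phi\chi_S\,d\nu=\E[\chi_S(F)\one_\CA]=\p[S\subseteq\CL,\ \CA].
\]
By Parseval's identity, the sum in the statement equals
$\int(\phi-\p[\CA])^2\,d\nu$. Now apply the Cauchy--Schwarz inequality to
$\|\mu-\nu\|_{\TV}\le\p[\CA^c]+\frac12\int|\phi-\p[\CA]|\,d\nu$.
\end{proof}

The second lemma uses the exponential supermartingale familiar from the work of
Donsker and Varadhan \cite{DV}.

\begin{lemma}\label{lem:mart}
Let $S\subsetneq V$, possibly empty. Let $f:V\to[0,\infty)$ and
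$v:V\to\mathbf R$ satisfy $f>0$ and $Pf\le(1-v)f$ on $V\setminus S$. Then for all
$y$, $t$ and $b$,
\[
 \p_y\Bigl[S\subseteq\CL_t,\ \sum_{s<t}v(X_s)\ge b\Bigr]
 \le\frac{\max_Vf}{\min_{V\setminus S}f}\,e^{-b}.
\]
\end{lemma}

\begin{proof}
Since $(1-v)e^v\le1$, the process
$\one_{\{\tau(S)\ge t\}}f(X_t)\exp(\sum_{s<t}v(X_s))$ is a nonnegative
supermartingale. It starts at $f(y)$, and on the event in question its value at
time $t$ is at least $e^b\min_{V\setminus S}f$.
\end{proof}

\section{Hitting and cover times}\label{sec:cover}

From now on Assumption \ref{ass:kill} is in force. Parameters such as $\delta$
and $\lambda$ are fixed before $n\to\infty$, and inequalities are asserted for
all large $n$.

Recall the standard identities
\begin{equation}\label{eq:hit}
 \E_x\tau(y)=\frac{Z(y,y)-Z(x,y)}{\pi(y)},\qquad
 h(y):=\E_\pi\tau(y)=\frac{Z(y,y)}{\pi(y)}.
\end{equation}
(As functions of $x$, both sides of the first vanish at $y$ and solve
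$(I-P)f=1$ elsewhere. The second follows from $\pi Z=0$.) Since
$\|K\|\le1/\lambda$, Assumption \ref{ass:kill} gives $\|Z\|=O(1)$. By laziness
the spectrum of $P$ is nonnegative, so every term of the series for $Z(y,y)$ is
nonnegative. The first two terms add up to $3/2-o(1)$. Thus, for some constant
$C$,
\begin{equation}\label{eq:order}
 Z(y,y)\ge1,\qquad N/\Delta_0\le h(y)\le\Thit\le CN.
\end{equation}

We quote two theorems. Since any vertex is reached from any other in mean time at
most $\Thit$, the starting point contributes only the term $\Thit$ to the first
and is immaterial in the second.
\begin{itemize}
\item \emph{Matthews} (\cite{M}; see \cite[Proposition 11.4]{LPW}). If
$A\subseteq V$ is nonempty and $\E_x\tau(y)\ge a\ge0$ for all distinct
$x,y\in A$, then $\Tcov+\Thit\ge\max_x\E_x\taucov\ge a\log|A|$.
\item \emph{Aldous} \cite[Theorem 2]{A}. If $\Thit=o(\Tcov)$, then
$\taucov/\Tcov\to1$ in probability, for any initial distributions.
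\end{itemize}

In the next proof, Matthews' bound is applied to a thinned set of vertices, as in
\cite{Zu} and \cite{MP}.

\begin{lemma}\label{lem:cover}
There is $c_0>0$ such that $\Tcov\ge c_0N\log N$. Moreover, for every $\gamma>1$,
\[
 \sum_{x\in V}e^{-\gamma\Tcov/h(x)}\to0.
\]
\end{lemma}

\begin{proof}
Choose $\delta>0$ with $\gamma(1-2\delta)>1$, and then $\lambda$ with
$\|Z-K\|\le\delta$. Call distinct vertices $x,y$ \emph{close} if $K(x,y)>\delta$
or $K(y,x)>\delta$. The row and column sums of $K$ are at most
$\Delta_0/\lambda$, so each vertex is close to at most
$D=2\Delta_0/(\lambda\delta)$ others. If $x\ne y$ are not close, then
$Z(x,y)\le2\delta$, and \eqref{eq:hit} and \eqref{eq:order} give
$\E_x\tau(y)\ge(1-2\delta)h(y)$.

List the vertices so that $h(x_1)\ge\dots\ge h(x_N)$. Among $x_1,\dots,x_k$ we can
greedily select at least $k/(D+1)$ vertices, no two of them close. Matthews' bound
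gives $\Tcov+\Thit\ge(1-2\delta)h(x_k)\log(k/(D+1))$. By \eqref{eq:order},
\[
 \Tcov/h(x_k)\ge(1-2\delta)\log k-O(1)
\]
uniformly in $k$. Taking $k=N$ proves the first claim. It follows that each term
of the sum tends to $0$. The $k$th term is $O(k^{-\gamma(1-2\delta)})$, so the
second claim follows by dominated convergence.
\end{proof}

In particular $\Thit=o(\Tcov)$, and Aldous' theorem applies.

\section{Correlation decay}\label{sec:avoid}

\subsection{Capacity}
Let $\zeta$ be independent of $X$, with $\p[\zeta\ge k]=(1+\lambda)^{-k}$ for
$k\ge0$, and let $W=\{X_0,\dots,X_\zeta\}$. For $S\subseteq V$ define
\[
 \psi_S(y)=\p_y[W\cap S\ne\varnothing],\qquad
 \cp(S)=\lambda\,\p_\pi[W\cap S\ne\varnothing],\qquad
 e_S=(1+\lambda)\psi_S-P\psi_S.
\]
Conditioning on the first step shows that $e_S=0$ off $S$. On $S$ we have
$\psi_S=1$, and hence $e_S\ge\lambda$. Therefore
\begin{equation}\label{eq:equil}
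 \psi_S=Ke_S,\qquad e_S\ge0,\qquad
 \cp(S)=\sum_x\pi(x)e_S(x)\ge\lambda\pi(S).
\end{equation}
For $S=\{x\}$, evaluating the first identity at $x$ gives
\begin{equation}\label{eq:single}
 \cp(x)=\pi(x)/K(x,x).
\end{equation}

\subsection{The probability of avoiding a set}
Given $\delta\in(0,1/3)$, $\lambda>0$ and an integer $t$, let
\begin{equation}\label{eq:good}
 \CA=\Bigl\{\sum_{s<t}\lambda K(X_s,x)\ge(1-3\delta)\,t\,\pi(x)
 \text{ for all }x\in V\Bigr\}.
\end{equation}
To show that $\CA$ is likely we use the Poisson equation, a standard route to
concentration for Markov chains (see \cite{GO}). By \eqref{eq:poisson}, the
relevant solution is a column of $Z-K$, which Assumption \ref{ass:kill} makes
small.

\begin{lemma}\label{lem:good}
Fix $\delta\in(0,1/3)$. If $\lambda$ is fixed small enough, then
$\p_y[\CA^c]\le1/N$ for all $y$ and all $t\ge\Tcov/2$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:cover} there is a constant $\theta>0$ such that
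$\theta\delta t\pi(x)\ge3\log N$ for all $x$ and all $t\ge\Tcov/2$. Let $\lambda$
be so small that $\theta\|Z-K\|\le\delta$. Fix $x$ and put
\[
 f=1-\theta(Z-K)(\cdot,x),\qquad
 v=\theta\Bigl(\frac{\pi(x)}{1+\delta}-\frac{\lambda K(\cdot,x)}{1-\delta}\Bigr).
\]
Then $1-\delta\le f\le1+\delta$, and \eqref{eq:poisson} gives
$Pf-f=\theta(\lambda K(\cdot,x)-\pi(x))\le-vf$. If the inequality in
\eqref{eq:good} fails at $x$, then
\[
 \sum_{s<t}v(X_s)\ge\theta t\pi(x)
 \Bigl(\frac1{1+\delta}-\frac{1-3\delta}{1-\delta}\Bigr)
 \ge\theta\delta t\pi(x)\ge3\log N.
\]
By Lemma \ref{lem:mart} with $S=\varnothing$, this has probability at most
$2N^{-3}$. Sum over $x$.
\end{proof}

\begin{lemma}\label{lem:avoid}
For every $y\in V$ and every $S\subseteq V$,
\[
 \p_y[S\subseteq\CL_t,\ \CA]\le(1+1/\lambda)\,e^{-(1-3\delta)t\cp(S)}.
\]
\end{lemma}

\begin{proof}
We may assume $S\ne V$. Put $f=1-\psi_S\in[0,1]$ and $v=\lambda\psi_S$. Off $S$
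we have $f\ge\p[\zeta=0]=\lambda/(1+\lambda)$ and, because $e_S=0$ there,
$Pf=f-v\le(1-v)f$. On $\CA$, \eqref{eq:equil} gives
\[
 \sum_{s<t}v(X_s)=\sum_xe_S(x)\sum_{s<t}\lambda K(X_s,x)\ge(1-3\delta)\,t\cp(S).
\]
Apply Lemma \ref{lem:mart}.
\end{proof}

The exponential in Lemma \ref{lem:avoid} is the probability that $S$ is missed by
a Poisson cloud of killed walks, that is, by the finitary random interlacements of
Bowen \cite{B}. We will not need any facts about that model.

\subsection{Summing over sets}
Adding a vertex $x$ to a set $S$ raises its capacity by nearly $\cp(x)$, with only
$O(|S|)$ exceptions. This gives the following bound.

\begin{lemma}\label{lem:count}
Let $M=\Delta_0\E[(\zeta+1)^2]/\delta$. If $T\ge0$ and
$\sum_xe^{-(1-\delta)T\cp(x)}\le1$, then
\[
 z_k:=\sum_{|S|=k}e^{-T\cp(S)}\le M^k\qquad\text{for all }k\ge0.
\]
\end{lemma}

\begin{proof}
Fix $S$ with $|S|=k$. By inclusion--exclusion,
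\[
 J(x):=\cp(S)+\cp(x)-\cp(S\cup\{x\})
 =\lambda\,\p_\pi[x\in W,\ W\cap S\ne\varnothing]\ge0.
\]
Since $|W|\le\zeta+1$, stationarity gives
\[
 \sum_xJ(x)\le\lambda\,\E_\pi\Bigl[(\zeta+1)\sum_{s=0}^{\zeta}\one_{\{X_s\in S\}}\Bigr]
 =\lambda\,\E[(\zeta+1)^2]\,\pi(S).
\]
As $\cp(x)\ge\lambda\pi(x)$, at most $Mk$ vertices satisfy $J(x)>\delta\cp(x)$.
For these we use $\cp(S\cup\{x\})\ge\cp(S)$. For all others,
$\cp(S\cup\{x\})\ge\cp(S)+(1-\delta)\cp(x)$. Therefore
\[
 \sum_{x\notin S}e^{-T\cp(S\cup\{x\})}\le(Mk+1)\,e^{-T\cp(S)}.
\]
Summing over $S$ yields $(k+1)z_{k+1}\le(Mk+1)z_k\le M(k+1)z_k$, and $z_0=1$.
\end{proof}

\begin{proposition}\label{prop:key}
Fix $\alpha>1/2$ and let $t=\lfloor\alpha\Tcov\rfloor$. There is an event $\CA$,
determined by $X_0,\dots,X_t$, such that $\max_y\p_y[\CA^c]\le1/N$ and
\[
 \sum_{S\ne\varnothing}\max_y\p_y[S\subseteq\CL_t,\ \CA]^2\to0.
\]
\end{proposition}

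\begin{proof}
Choose $\delta>0$ with $2\alpha(1-6\delta)>1$. Fix $\lambda$ so small that Lemma
\ref{lem:good} applies and $\|Z-K\|\le\delta$, and define $\CA$ by
\eqref{eq:good}. By \eqref{eq:order} we have $K(x,x)\le(1+\delta)Z(x,x)$, so
\eqref{eq:single} gives $\cp(x)\ge(1-\delta)/h(x)$. With $T=2(1-4\delta)t$, it
follows that
\[
 (1-\delta)T\cp(x)\ge2(1-6\delta)\,t/h(x).
\]
By Lemma \ref{lem:cover}, the hypothesis of Lemma \ref{lem:count} holds. Next,
\eqref{eq:equil} gives
\[
 2(1-3\delta)\,t\cp(S)=(T+2\delta t)\cp(S)\ge T\cp(S)+\frac{2\delta\lambda t}{\Delta_0N}|S|.
\]
By Lemmas \ref{lem:avoid} and \ref{lem:count}, the sum in the statement is
therefore at most
\[
 (1+1/\lambda)^2\sum_{k\ge1}\bigl(Me^{-2\delta\lambda t/(\Delta_0N)}\bigr)^k.
\]
This tends to $0$, since $M$ is constant and $t/N\to\infty$.
\end{proof}

\section{Total variation bounds}\label{sec:tv}

\subsection{Lower bound}
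We follow the idea of \cite{PR} and \cite[Section 6.1]{MP}: if too little remained
uncovered before time $\Tcov/2$, the walk would finish covering too early.
Weighting the vertices lets us treat nontransitive graphs without dividing $V$
into classes.

\begin{proof}[Proof of Theorem \ref{thm:main} for $\alpha<1/2$]
Fix $\alpha'\in(1/2,1-\alpha)$ and let $s=\lfloor\alpha'\Tcov\rfloor$. Put
\[
 w(x)=\max_y\p_y[x\in\CL_s],\qquad w(A)=\sum_{x\in A}w(x),\qquad
 \kappa=\sum_xw(x)^2.
\]
Proposition \ref{prop:key}, applied at time $s$ and restricted to singletons, gives
\[
 \kappa\le2\sum_x\max_y\p_y[x\in\CL_s,\ \CA]^2+2/N\to0.
\]
Given $X_0,\dots,X_t$, the probability that some vertex is still uncovered at time
$t+s$ is at most $w(\CL_t)$. Since $\alpha+\alpha'<1$, Aldous' theorem implies
\[
 \p[w(\CL_t)\le1/2]\le2\,\p[\taucov\le t+s]\to0.
\]
Consider the statistic $\Phi(\sigma)=\sum_xw(x)(-1)^{\sigma(x)}$. Under $\nu$ it
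has mean $0$ and variance $\kappa$. For the marking associated with $\CL_t$, it has
conditional mean $w(\CL_t)$ and conditional variance at most $\kappa$, given
$\CL_t$. By Chebyshev's inequality, $\nu(\Phi>1/4)\to0$ and $\mu_t(\Phi>1/4)\to1$.
\end{proof}

\subsection{Upper bound}

\begin{proof}[Proof of Theorem \ref{thm:main} for $\alpha>1/2$]
Apply Lemma \ref{lem:fourier} to $\CL_t$ and the event $\CA$ of Proposition
\ref{prop:key}.
\end{proof}

\subsection{The lamplighter}

\begin{proof}[Proof of Theorem \ref{thm:lamp}]
Adding a fixed configuration modulo $2$ is a symmetry of the chain. We may
therefore start with all bits equal to $0$ and the walker at an arbitrary vertex
$y$. Given the path of the walker, the bits at time $t\ge1$ then form the marking
associated with $\CL_t$. (If no bit is refreshed on holding steps, this remains
true off an event of probability $2^{-t}$.) So the lower bound follows from
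Theorem \ref{thm:main}.

For the upper bound we must also account for the position of the walker. Let
$\varphi_1=1,\varphi_2,\dots,\varphi_N$ be an orthonormal eigenbasis of $P$ in
$\ell^2(\pi)$, with eigenvalues $\beta_j\in[0,1)$ for $j\ge2$. By \eqref{eq:hit},
$h(x)=\sum_{j\ge2}\varphi_j(x)^2/(1-\beta_j)$. Since
$\beta_j^u\le1/(u(1-\beta_j))$, the Cauchy--Schwarz inequality gives
\[
 \Bigl|\frac{P^u(x,z)}{\pi(z)}-1\Bigr|
 =\Bigl|\sum_{j\ge2}\beta_j^u\varphi_j(x)\varphi_j(z)\Bigr|
 \le\frac{\sqrt{h(x)h(z)}}{u}\le\frac{CN}{u}.
\]
Take $u=\lceil N\sqrt{\log N}\rceil$. Then the right side tends to $0$, while
$u=o(\Tcov)$.

Fix $\alpha>1/2$, and let $t$ and $\CA$ be as in Proposition \ref{prop:key}. By
the Markov property at time $t$, we have $\p_y[X_{t+u}=z]=(1+o(1))\pi(z)$
uniformly in $y,z$, and
\[
 \p_y[B\mid X_{t+u}=z]\le2\,\p_y[B]
\]
for every event $B$ determined by $X_0,\dots,X_t$. Apply Lemma \ref{lem:fourier}
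to $\CL_{t+u}$ and $\CA$ under $\p_y[\,\cdot\mid X_{t+u}=z]$. Since
$\CL_{t+u}\subseteq\CL_t$, Proposition \ref{prop:key} shows that the conditional
law of the bits is within $o(1)$ of $\nu$, uniformly in $y,z$. The law of the
chain at time $t+u$ is therefore within $o(1)$ of $\nu\times\pi$. As $\alpha>1/2$
was arbitrary, the theorem follows.
\end{proof}

\section{Further questions}

\begin{enumerate}
\item We kept $\lambda$ and $\delta$ fixed. If they are allowed to decrease with
$n$, how narrow a cutoff window does the argument give on $\Z_n^d$?
\item On $\Z_n^2\times\Z_{\lfloor a\log n\rfloor}$ the threshold is $\Tcov/2$ for
large fixed $a$ \cite{DDMP}, although these graphs are not strongly uniformly
transient \cite{BHT}. Can a version of \eqref{eq:good} with several killing rates
give a short proof in this case too?
\end{enumerate}

\end{document}
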